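\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}_{d-1}}
\newcommand{\Ball}{\mathbb{B}_d}
\newcommand{\Kc}{\mathcal{K}_d}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\dH}{\textnormal{d}_{\textnormal{H}}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp stability of Aleksandrov's projection theorem, with applications to estimating a convex body from its shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

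\begin{document}
\maketitle

\begin{abstract}
An origin-symmetric convex body in $\R^d$ is determined by its brightness function, which records the areas of its shadows. Bourgain and Lindenstrauss showed in 1988 that the body depends H\"older continuously on this function, with any exponent below $2/\{d(d+4)\}$. We find the optimal exponent for every $d\geq3$. When bodies are compared in Hausdorff distance and brightness functions in $L_p$, it equals $p/\{(p+1)(d-1)\}$. For the uniform norm it equals $1/(d-1)$, up to a logarithmic factor in the bound. One example shows that none of these exponents can be increased. We also show that the minimax risk for estimating the body from $n$ noisy shadow areas is $n^{-1/\{3(d-1)\}}$, up to a logarithmic factor. One step of the proof resembles the Lipschitz envelope argument that Barber and Samworth developed for log-concave projection.
\end{abstract}

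\section{Introduction}\label{sec:intro}

Geometric tomography studies what can be learned about a set from its sections or projections \citep{gardner2006book}. Typical data are the widths of a convex body, the volumes of its central sections, or the areas of its shadows. In each case there is a classical uniqueness theorem for symmetric bodies, and a quantitative version of that theorem is needed before it can be applied to inexact measurements.

Shadow areas are the most difficult of these three examples. They depend linearly on the surface area measure of the body, but passing from this measure to the body means solving a Monge--Amp\`ere equation that may be arbitrarily degenerate. In this work we determine how much accuracy is lost in the whole reconstruction, and we deduce the rate at which a body can be estimated from noisy shadows.

\subsection{Background}
We first fix notation, and then recall what is known about stability.

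\subsubsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm and the associated operator norm, $\Ball(r)$ for the closed ball of radius $r$ about the origin, and $\Sp$ for the unit sphere. The uniform probability measure on $\Sp$ is $\sigma$, and $\norm{\cdot}_p$ is the norm of $L_p(\sigma)$. \emph{Symmetric} means symmetric about the origin. For $0<r<R$, let $\Kc(r,R)$ be the class of symmetric convex bodies $K$ with $\Ball(r)\subseteq K\subseteq\Ball(R)$.

A body $K$ has support function $h_K(x)=\max_{y\in K}x^\top y$ and radial function $\rho_K(\theta)=\max\{\lambda:\lambda\theta\in K\}$, $\theta\in\Sp$. Its surface area measure $S_K$ assigns to $E\subseteq\Sp$ the area of the set of boundary points that have an outer normal in $E$. The Hausdorff distance is $\dH(K,K')=\norm{h_K-h_{K'}}_\infty$.

The letters $c,C$ denote positive constants that depend only on $d,r,R$, and $x\lesssim y$ means $x\leq Cy$. In particular, these constants never depend on $p$. We assume $d\geq3$, since in the plane a shadow is just a width.

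\subsubsection{The brightness function}
For a finite even signed measure $\nu$ on $\Sp$, define the cosine transform
\[b_\nu(x):=\frac12\int_{\Sp}|x^\top v|\dd\nu(v),\qquad x\in\R^d.\]
The \emph{brightness function} of $K$ is $b_K:=b_{S_K}$. By Cauchy's formula, $b_K(\theta)$ is the $(d-1)$-dimensional volume of the projection of $K$ onto $\theta^\perp$, for $\theta\in\Sp$. It is also the support function of a convex body $\Pi K$, called the \emph{projection body} of $K$.

\citet{aleksandrov1937} proved that symmetric convex bodies with the same brightness function coincide. \citet{bourgain1988} made this quantitative: for $K,K'\in\Kc(r,R)$,
\begin{equation}\label{eqn:BL}
\dH(K,K')\leq C_{d,r,R,\alpha}\,\norm{b_K-b_{K'}}_2^{\alpha}\qquad\text{for every }0<\alpha<\frac{2}{d(d+4)}.
\end{equation}
For $d=3$, \citet{campi1988} obtained an estimate of this type with any exponent below $1/9$. In the other direction, cutting two opposite corners off a cube at depth $\delta$ changes every shadow area by $O(\delta^{d-1})$, so the exponent cannot exceed $1/(d-1)$. To the best of our knowledge, the optimal exponent has not been determined for any $d\geq3$, and it has not been known whether its order is $1/d$ or $1/d^2$.

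\paragraph{Summary of contributions} Theorem~\ref{thm:main} proves H\"older stability with exponent $p/\{(p+1)(d-1)\}$ when brightness is measured in $L_p$, and Corollary~\ref{cor:sup} treats the uniform norm. Theorem~\ref{thm:lower} shows that these exponents are optimal. Theorems~\ref{thm:stat} and~\ref{thm:statlower} then give the minimax rate, up to a logarithmic factor, for estimating $K$ from noisy values of $b_K$.

\subsection{Outline of paper}
Section~\ref{sec:main} states the results, and Section~\ref{sec:prior} describes earlier work and the origins of our methods. Section~\ref{sec:proofs} derives the upper bounds from a series of lemmas. Appendix~\ref{app} contains the remaining proofs, including those of the lower bounds.

\section{Main results}\label{sec:main}
For $p\in[1,\infty]$, define
\[\kappa_p:=(d-1)\Big(1+\frac1p\Big).\]
Our first result requires no smoothness or curvature of either body.

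\begin{theorem}\label{thm:main}
For any $d\geq3$, $p\in[1,\infty)$ and $K,K'\in\Kc(r,R)$,
\[\dH(K,K')\leq C\cdot p\cdot\norm{b_K-b_{K'}}_p^{1/\kappa_p},\]
where $C>0$ depends only on $d,r,R$.
\end{theorem}
\noindent Thus~\eqref{eqn:BL} holds with $\alpha=2/\{3(d-1)\}$, which is $1/3$ in three dimensions.

\subsection{Extension to the uniform norm}
The uniform distance between brightness functions is the Hausdorff distance between projection bodies. If this distance is $\eps$, we may take $p=\log(e+1/\eps)$ in Theorem~\ref{thm:main}. Since $\norm{\cdot}_p\leq\norm{\cdot}_\infty$ and $\eps^{1/\kappa_p}\leq e\cdot\eps^{1/(d-1)}$, we obtain the following.

\begin{corollary}\label{cor:sup}
For any $d\geq3$ and $K,K'\in\Kc(r,R)$ with $\eps:=\dH(\Pi K,\Pi K')>0$,
\[\dH(K,K')\leq C\cdot\eps^{1/(d-1)}\log(e+1/\eps),\]
where $C>0$ depends only on $d,r,R$.
\end{corollary}

\subsection{A matching lower bound}
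A single family of examples is extremal for all $p$.

\begin{theorem}\label{thm:lower}
For any $d\geq3$ there are $r_d,R_d,c_d,C_d>0$, depending only on $d$, with the following property. For each $\delta\in(0,1]$ there exist $K,K'\in\Kc(r_d,R_d)$ such that
\[\dH(K,K')\geq c_d\,\delta\qquad\text{and}\qquad\norm{b_K-b_{K'}}_p\leq C_d\,\delta^{\kappa_p}\ \text{ for all }p\in[1,\infty].\]
\end{theorem}
The body $K$ has an almost straight edge whose length is of order one, rounded off at radius $\delta$. We obtain $K'$ by redistributing the surface area carried by this edge. The shadow areas then change by $O(\delta^{d-1})$, and the change is concentrated on viewing directions within about $\delta$ of the direction of the edge.

\subsection{Bounds for noisy measurements}
Now suppose that $K\in\Kc(r,R)$ is unknown and that we observe $(\theta_i,Y_i)$, $i=1,\dots,n$, where
\begin{equation}\label{eqn:model}
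Y_i=b_K(\theta_i)+\zeta_i,\qquad\theta_i\sim\sigma,\qquad\zeta_i\sim N(0,1),
\end{equation}
and all the $\theta_i$ and $\zeta_i$ are independent.

\begin{theorem}\label{thm:stat}
For any $d\geq3$ and $n\geq2$, there is an estimator $\widehat K_n$ in model~\eqref{eqn:model} such that
\[\sup_{K\in\Kc(r,R)}\E\big[\dH(\widehat K_n,K)\big]\leq C\cdot\Big(\frac{\log n}{n}\Big)^{\frac1{3(d-1)}},\]
where $C>0$ depends only on $d,r,R$.
\end{theorem}

\subsubsection{A lower bound for the noisy setting}
No estimator achieves a better power of $n$.

\begin{theorem}\label{thm:statlower}
For any $d\geq3$ and $n\geq1$, with $r_d,R_d$ as in Theorem~\ref{thm:lower},
\[\inf_{\widehat K_n}\ \sup_{K\in\Kc(r_d,R_d)}\E\big[\dH(\widehat K_n,K)\big]\geq c'_d\cdot n^{-\frac1{3(d-1)}},\]
where $c'_d>0$ depends only on $d$.
\end{theorem}

\subsubsection{Two logarithmic gaps}
For each finite $p$, Theorems~\ref{thm:main} and~\ref{thm:lower} agree up to a constant. We do not know whether the logarithms in Corollary~\ref{cor:sup} and Theorem~\ref{thm:stat} can be removed. The estimator in Theorem~\ref{thm:stat} is defined by a search over a finite net, and we make no claim about its computational cost.

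\section{Relationship with prior work}\label{sec:prior}
The usual proof of~\eqref{eqn:BL} has two steps; see \citet{groemer1996} and \citet{hug2002} for accounts and extensions. Spherical harmonics are used to bound a weak distance between $S_K$ and $S_{K'}$, and a stability theorem for the Minkowski problem converts this into a bound on $\dH(K,K')$. The classical exponent in the second step is $1/d$, and \citet{boroczky2026} recently improved it to the optimal value $1/(d-1)$. Each step contributes an exponent of order $1/d$, so their composition still has order $1/d^2$. We avoid this loss by keeping track of where the test functions of the second step are irregular.

Algorithms for reconstructing a body from its brightness function were introduced by \citet{gardner2003}. \citet{gardner2006} analyzed a least squares estimator for well-spread deterministic directions. Using~\eqref{eqn:BL}, they obtained a Hausdorff rate of about $n^{-1/30}$ for $d=3$, where Theorems~\ref{thm:stat} and~\ref{thm:statlower} give $n^{-1/6}$. For noisy support functions, where no inversion is needed, minimax rates are due to \citet{guntuboyina2012}.

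Our key lemma resembles an argument of \citet{barber2021}, who proved that log-concave projection is locally H\"older continuous. Their natural test function, the optimal log-density, need not be Lipschitz. They replace it by its $L$-Lipschitz envelope, a device from \citet{dumbgen2011}, and show by Steiner's formula that this costs only $O(1/L)$, with no regularity assumption. Our test function is the Green's function of the linearized Minkowski problem. Lemma~\ref{lem:key} gives it an $O(L)$-Lipschitz envelope at cost $O(1/L)$, with the Brunn--Minkowski and Minkowski inequalities in place of Steiner's formula. There are two differences. We measure the cost by the surface area on which the function is altered, and we use all dyadic values of $L$ together instead of choosing one.

Several tools are borrowed. Altering a function on a small set to make it Lipschitz is the truncation method of \citet{acerbi1984}. The obstacle decomposition in Lemma~\ref{lem:key} goes back to \citet{brezis1973}, and its use in place of a Calder\'on--Zygmund decomposition follows \citet{ouyang2026}. Our facet area comparisons are discrete forms of the Aleksandrov--Bakelman--Pucci argument. Linearizing along a path of data, with estimates that do not depend on regularity, is also the strategy of \citet{openai2026} and \citet{letrouit2026} for optimal transport potentials. Lemma~\ref{lem:test} uses the logarithmic Laplace transform of a convex body \citep{klartag2006,bubeck2019} as a smooth version of the cap coverings of \citet{barany1988}, and it counts cells on both the primal and dual sides, as do \citet{arya2012}. For the Fourier approach to projections, see \citet{koldobsky2004}.

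\section{Proofs of upper bounds}\label{sec:proofs}
Section~\ref{sec:background} collects preliminary facts and Section~\ref{sec:key} presents the key lemma. We then prove Theorem~\ref{thm:main} in Section~\ref{sec:proofmain} and Theorem~\ref{thm:stat} in Section~\ref{sec:proofstat}. Throughout, $p\in[1,\infty)$ and $\kappa=\kappa_p$, so that $d-1<\kappa\leq2(d-1)$.

\subsection{Background on convex bodies}\label{sec:background}
\subsubsection{Classical facts}
Standard results in convexity can be found in \citet{schneider2014}. By Minkowski's theorem, each finite even measure on $\Sp$ that is not concentrated on a great subsphere equals $S_K$ for exactly one symmetric convex body $K$. The map $K\mapsto S_K$ is weakly continuous, and $\Kc(r,R)$ is compact.

For $K\in\Kc(r,R)$, the functions $\rho_K$ and $b_K$ and the radial projection $\partial K\to\Sp$ are $C$-Lipschitz. On this class we also have $K\subseteq(1+\dH(K,K')/r)K'$, and hence $\norm{b_K-b_{K'}}_\infty\lesssim\dH(K,K')$.

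Bounds on brightness give bounds on size. For a symmetric convex body $K$,
\begin{equation}\label{eqn:radii}
0<b_-\leq b_K\leq b_+\text{ on }\Sp\quad\Longrightarrow\quad K\in\Kc(r',R'),
\end{equation}
where $r',R'$ depend only on $d,b_-,b_+$. Indeed, $b_+$ bounds the surface area by Cauchy's formula, and so bounds the volume by the isoperimetric inequality. For $x\in K$ we have $2b_-\norm{x}\leq2b_K(x)\leq\int h_K\dd S_K=d\vol(K)$, which gives $R'$. For orthogonal unit vectors $v,\theta$ we then have $b_-\leq b_K(\theta)\leq2h_K(v)(2R')^{d-2}$, which gives $r'$.

We will use the quantitative Wulff inequality of \citet[Theorem 1.1]{figalli2010}. If $P,Q$ are symmetric convex bodies and $\lambda=\{\vol(P)/\vol(Q)\}^{1/d}$, then
\begin{equation}\label{eqn:wulff}
\frac{\lambda}{d}\int h_Q\dd S_P\geq\vol(P)\bigg\{1+c\Big(\frac{\vol(P\triangle\lambda Q)}{\vol(P)}\Big)^2\bigg\},
\end{equation}
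with $c$ depending only on $d$. Their statement has an infimum over translates of $\lambda Q$. Here it is attained at the origin, because $x\mapsto\vol(P\cap(x+\lambda Q))$ is even and log-concave. Without the squared term, \eqref{eqn:wulff} is Minkowski's inequality.

\subsubsection{Perturbing a polytope}
Fix distinct unit vectors $v_1,\dots,v_N$ that span $\R^d$ and form a set closed under negation. Call $f\in\R^N$ \emph{even} if $f_i=f_j$ whenever $v_i=-v_j$. Products, absolute values and inequalities of vectors are entrywise, and $|f|_1:=\sum_i|f_i|$. We identify $\nu\in\R^N$ with the measure $\sum_i\nu_i\delta_{v_i}$. For $h\in\R^N$, let
\[P(h):=\{x:x^\top v_i\leq h_i\text{ for all }i\},\]
and let $a_i(h)$ be the $(d-1)$-dimensional volume of $F_i(h):=P(h)\cap\{x:x^\top v_i=h_i\}$. On $(0,\infty)^N$ we have $S_{P(h)}=a(h)$, and $h\mapsto\vol(P(h))$ is continuously differentiable with gradient $a(h)$, by Aleksandrov's variational lemma \citep[Section 7.5]{schneider2014}. Let $\Uc$ be the open set of $h\in(0,\infty)^N$ such that every $a_i(h)$ is positive.

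\begin{lemma}\label{lem:jacobian}
The map $a$ is continuously differentiable on $\Uc$. At each $h\in\Uc$, its Jacobian $\bM$ is symmetric, has non-negative off-diagonal entries, and satisfies $\bM h=(d-1)a(h)$. Moreover,
\begin{equation}\label{eqn:BM}
a_i(h+f)\leq a_i(h)\exp\{(\bM f)_i/a_i(h)\}\qquad\text{for all }f\in\R^N\text{ and all }i.
\end{equation}
\end{lemma}

Call $h$ \emph{admissible} if $h\in\Uc$ is even and $P(h)\in\Kc(r,R)$. For such $h$ we write $P=P(h)$ and $a=a(h)$. Then $h_i=h_P(v_i)\in[r,R]$, and $\bM$ maps even vectors to even vectors. None of the constants below depends on $N$ or on the $v_i$.

\begin{lemma}\label{lem:inverse}
If $h$ is admissible and $f$ is even, then
\[\max_i|f_i|\lesssim\max_i\frac{|(\bM f)_i|}{a_i}\qquad\text{and}\qquad|af|_1\lesssim|\bM f|_1.\]
In particular, $\bM$ has an inverse $\bM^{-1}$ on the space of even vectors.
\end{lemma}

\subsubsection{A weaker norm}
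For the statistical application, we prove Theorem~\ref{thm:main} with a norm that sees only Gaussian averages. Let $Z\sim N(0,I_d)$. For a continuous, positively $1$-homogeneous function $b$ on $\R^d$, define
\[[b]_p:=\sup_{\Gamma,y}\frac{\big|\E\big[b(\Gamma(y+Z))\big]\big|}{(1+\norm y)^{d+1}\,\norm\Gamma\,\cond(\Gamma)^{(d-1)/p}}.\]
The supremum is over $y\in\R^d$ and positive definite $\Gamma$, and $\cond(\Gamma):=\norm\Gamma\norm{\Gamma^{-1}}$.

\begin{lemma}\label{lem:kernel}
We have $\E[b(\Gamma(y+Z))]=\int b\,k_{\Gamma,y}\dd\sigma$, where $k_{\Gamma,y}$ does not depend on $b$ and
\[\norm{k_{\Gamma,y}}_1\lesssim(1+\norm y)\norm\Gamma,\qquad\norm{k_{\Gamma,y}}_\infty\lesssim(1+\norm y)^d\norm\Gamma\cond(\Gamma)^{d-1}.\]
Consequently $[b]_p\lesssim\norm b_p$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
In polar coordinates, $k_{\Gamma,y}(\theta)$ is a dimensional constant times
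\[\frac1{\det\Gamma}\int_0^\infty\lambda^de^{-\norm{\lambda\Gamma^{-1}\theta-y}^2/2}\dd\lambda\lesssim\frac{(1+\norm y)^d}{\det\Gamma\cdot\norm{\Gamma^{-1}\theta}^{d+1}}.\]
The uniform bound follows because $\norm{\Gamma^{-1}\theta}\geq1/\norm\Gamma$ and $\det\Gamma\geq\norm\Gamma^d/\cond(\Gamma)^{d-1}$. The $L_1$ bound holds because $\norm{k_{\Gamma,y}}_1=\E\norm{\Gamma(y+Z)}$. Finally, H\"older's inequality gives $|\int bk\dd\sigma|\leq\norm b_p\norm k_1^{1-1/p}\norm k_\infty^{1/p}$.
\end{proof}

\subsection{Key lemma: the Lipschitz envelope}\label{sec:key}
If the facet areas of $P$ change at rate $\nu$, its facets move at rate $\bM^{-1}\nu$. Each entry of this vector has the form $f^\top\nu$ with $|\bM f|_1=1$. Viewed as a function of the normals $v_i$, such an $f$ can be very irregular. The next result replaces it by a Lipschitz function of a special form.

\begin{lemma}\label{lem:key}
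Let $h$ be admissible, and let $f$ be even with $|\bM f|_1\leq1$. For every $L\geq1$ there is a polytope $P_L\in\Kc(r/2,2R)$ such that the $3RL$-Lipschitz function $f^L:=L(h_{P_L}-h_P)$ satisfies
\[\sum_{i\,:\,f^L(v_i)\neq f_i}a_i\lesssim\frac1L.\]
Moreover, the surface area measures of $P_L$ and of $\frac12(P+P_L)$ are both within $C/L$ of $S_P$ in total variation.
\end{lemma}

\subsubsection{Bounding the motion of the facets}
Consecutive envelopes differ by a multiple of the difference of two support functions, and the corresponding bodies share most of their boundary. The next lemma controls integrals of such differences through the cosine transform.

\begin{lemma}\label{lem:test}
Let $A\subseteq B$ belong to $\Kc(r,R)$, and suppose that $\sigma\{\rho_A\neq\rho_B\}\leq m$ for some $m>0$. Let $\nu$ be a finite even signed measure on $\Sp$. Then, for all $t\in(0,1]$ and $\gamma\in\{(d-1)/p,\,-1/2\}$,
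\[\Big|\int(h_B-h_A)\dd\nu\Big|\lesssim t\cdot|\nu|\{h_B>h_A\}+[b_\nu]_p\cdot m\,t^{1-\kappa}\,(mt^{2-d})^\gamma.\]
\end{lemma}

Combining the two lemmas gives an infinitesimal form of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:linear}
Let $h$ be admissible and let $\tau,\eps\in(0,1]$. If $\nu\in\R^N$ is even, $|\nu|\leq a/\tau$ and $[b_\nu]_p\leq\eps$, then
\[\max_i|(\bM^{-1}\nu)_i|\lesssim p\cdot\frac{(\tau\eps)^{1/\kappa}}{\tau}.\]
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Fix $i_0$ and let $f=\bM^{-1}\big(\frac12\delta_{v_{i_0}}+\frac12\delta_{-v_{i_0}}\big)$. Then $|\bM f|_1=1$ and $(\bM^{-1}\nu)_{i_0}=f^\top\nu$. Apply Lemma~\ref{lem:key} with $L=1,2,4,\dots$. Also set $P_{1/2}=P$ and $f^{1/2}=0$, for which the conclusions of that lemma are trivial. Since every $a_i$ is positive, $f^L$ agrees with $f$ at all the $v_i$ once $L$ is large. Therefore
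\begin{equation}\label{eqn:telescope}
f^\top\nu=\sum_{L=1,2,4,\dots}\int(f^L-f^{L/2})\dd\nu.
\end{equation}

Fix $L$, and let $A_1=P_L$, $A_2=\frac12(P+P_{L/2})$ and $B=\textnormal{conv}(A_1\cup A_2)$. These bodies lie in $\Kc(r/2,2R)$, and
\[f^L-f^{L/2}=L(h_{A_1}-h_{A_2})=L(h_B-h_{A_2})-L(h_B-h_{A_1}).\]
Let $G$ be the set of $v_i$ at which this function vanishes, so that $h_B=h_{A_1}=h_{A_2}$ on $G$. Lemma~\ref{lem:key} gives $S_P(G^c)\lesssim1/L$. It follows that $|\nu|(G^c)\lesssim1/(\tau L)$ and $S_{A_k}(G^c)\lesssim1/L$ for $k=1,2$. A boundary point of $A_k$ with an outer normal in $G$ is also a boundary point of $B$. The other boundary points have area at most $S_{A_k}(G^c)$, so $\sigma\{\rho_{A_k}\neq\rho_B\}\lesssim1/L$. Lemma~\ref{lem:test}, with $m=C/L$, now yields
\[\Big|\int(f^L-f^{L/2})\dd\nu\Big|\lesssim\frac t\tau+\eps\,t^{1-\kappa}\Big(\frac{t^{2-d}}L\Big)^\gamma.\]

Put $t_0=(\tau\eps)^{1/\kappa}$ and $X_L=t_0^{2-d}/L$. For $t=t_0u$ with $u\in(0,1]$, the right-hand side equals
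\[\frac{t_0}\tau\Big(u+u^{1-\kappa-\gamma(d-2)}X_L^\gamma\Big).\]
The two terms agree when $u=X_L^{\gamma/\{\kappa+\gamma(d-2)\}}$. If $X_L\leq1$, take $\gamma=(d-1)/p$, which gives $u=X_L^{1/(p+d-1)}$. If $X_L>1$, take $\gamma=-1/2$, which gives $u=X_L^{-1/(2\kappa-d+2)}\leq X_L^{-1/(3d)}$. In both cases $u\leq1$. The $X_L$ form a geometric sequence with ratio $1/2$, so these values of $u$ sum to at most $Cp$. The result follows from~\eqref{eqn:telescope}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
By Lemma~\ref{lem:kernel}, it suffices to prove that
\begin{equation}\label{eqn:weak}
\dH(K,K')\lesssim p\cdot[b_K-b_{K'}]_p^{1/\kappa}\qquad\text{for all }K,K'\in\Kc(r,R).
\end{equation}
Both sides are continuous in $(K,K')$. After slightly enlarging the class, we may therefore assume that $K$ and $K'$ are polytopes. The bound is trivial if $[b_K-b_{K'}]_p>1$. Otherwise, fix any $\eps\in(0,1]$ with $\eps\geq[b_K-b_{K'}]_p$.

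Let $v_1,\dots,v_N$ list the facet normals of both polytopes, and let $\nu=S_{K'}-S_K$. For $s\in[0,1]$, let $K_s$ be the symmetric polytope with surface area measure $S_K+s\nu$. Its brightness function is $(1-s)b_K+sb_{K'}$. By~\eqref{eqn:radii}, all the $K_s$ lie in one class $\Kc(r',R')$, with $r',R'$ depending only on $d,r,R$, and we apply the preceding results in this class. Compactness, weak continuity and uniqueness in Minkowski's theorem show that $s\mapsto K_s$ is continuous on $[0,1]$.

For $s\in(0,1)$, we have $K_s=P(h(s))$ for an admissible $h(s)$. By Lemmas~\ref{lem:jacobian} and~\ref{lem:inverse}, the inverse function theorem applies to $a$ on the space of even vectors. Together with uniqueness, it shows that $h(s)$ is continuously differentiable, with $h'(s)=\bM_s^{-1}\nu$, where $\bM_s$ is the Jacobian at $h(s)$. Since $|\nu|\leq S_K+S_{K'}\leq S_{K_s}/\min\{s,1-s\}$, Corollary~\ref{cor:linear} gives
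\[\max_i|h_i(s_1)-h_i(s_0)|\lesssim p\,\eps^{1/\kappa}\int_0^1\min\{s,1-s\}^{1/\kappa-1}\dd s\lesssim p\,\eps^{1/\kappa}\]
for all $s_0,s_1\in(0,1)$. As $h_i(s)\geq r'$, each of $K_{s_0},K_{s_1}$ lies in the dilate of the other by $1+Cp\,\eps^{1/\kappa}$. Hence $\dH(K_{s_0},K_{s_1})\lesssim p\,\eps^{1/\kappa}$. Letting $s_0\to0$ and $s_1\to1$, and taking the infimum over $\eps$, proves~\eqref{eqn:weak}.

\subsection{Proof of Theorem~\ref{thm:stat}}\label{sec:proofstat}
We apply~\eqref{eqn:weak} with $p=2$. Let $\eta=\sqrt{(\log n)/n}$. By homogeneity, we may take $\norm\Gamma=1$ in the definition of $[\cdot]_2$, and then $1/\cond(\Gamma)$ is the least eigenvalue $\lambda_{\min}(\Gamma)$. Define
\[\bar k_{\Gamma,y}:=\frac{\lambda_{\min}(\Gamma)^{(d-1)/2}}{(1+\norm y)^{d+1}}\,k_{\Gamma,y},\qquad\mathcal G:=\Big\{(\Gamma,y):\norm\Gamma=1,\ \frac{\lambda_{\min}(\Gamma)^{(d-1)/2}}{1+\norm y}\geq\eta\Big\}.\]
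Thus $[b]_2=\sup_{\Gamma,y}|\int b\,\bar k_{\Gamma,y}\dd\sigma|$. By Lemma~\ref{lem:kernel}, $\norm{\bar k_{\Gamma,y}}_1\lesssim\eta$ outside $\mathcal G$, while $\norm{\bar k_{\Gamma,y}}_2\lesssim1$ and $\norm{\bar k_{\Gamma,y}}_\infty\lesssim1/\eta$ on $\mathcal G$.

Let $b$ be a difference of two brightness functions of bodies in $\Kc(r,R)$. Since $b$ is $C$-Lipschitz, $(1+\norm y)^{-d-1}\E[b(\Gamma(y+Z))]$ is a bounded, $C$-Lipschitz function of $(\Gamma,y)$. So is $\lambda_{\min}(\Gamma)^{(d-1)/2}$, and hence so is their product $\int b\,\bar k_{\Gamma,y}\dd\sigma$. Let $\mathcal N$ be the set of kernels $\bar k_{\Gamma,y}$ indexed by an $\eta$-net of $\mathcal G$ of smallest size. Then $\log|\mathcal N|\lesssim\log n$ and
\begin{equation}\label{eqn:net}
[b]_2\leq\max_{k\in\mathcal N}\Big|\int b\,k\dd\sigma\Big|+C\eta.
\end{equation}

Define $\widehat K_n$ to minimize
\[D(Q):=\max_{k\in\mathcal N}\Big|\frac1n\sum_{i=1}^nY_i\,k(\theta_i)-\int b_Q\,k\dd\sigma\Big|\]
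over $Q$ in a fixed finite $\eta$-net of $\Kc(r,R)$. Then $D(\widehat K_n)\leq D(K)+C\eta$, so~\eqref{eqn:net} gives $[b_{\widehat K_n}-b_K]_2\leq2D(K)+C\eta$. For $k\in\mathcal N$, the variable $Y_ik(\theta_i)$ has mean $\int b_Kk\dd\sigma$, and its $j$th absolute moment is at most $j!\,C^j\eta^{2-j}$ for $j\geq2$. Bernstein's maximal inequality \citep[Theorem 2.10 and Corollary 2.6]{boucheron2013} therefore gives
\[\E[D(K)]\lesssim\sqrt{\frac{\log n}n}+\frac{\log n}{n\eta}=2\eta.\]
By~\eqref{eqn:weak} and Jensen's inequality, $\E[\dH(\widehat K_n,K)]\lesssim\eta^{1/\kappa_2}$. This is the claimed bound, since $\kappa_2=3(d-1)/2$.

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:jacobian}}
For $u\in[0,1]$ we have $F_i((1-u)h+uh')\supseteq(1-u)F_i(h)+uF_i(h')$. By the Brunn--Minkowski inequality, $\log a_i:\R^N\to[-\infty,\infty)$ is therefore concave.

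Fix $h\in\Uc$ and $j\neq i$. If $v_j=-v_i$, then $a_i$ does not depend on $h_j$ near $h$. Otherwise, let $Q$ be the polyhedron defined like $F_i(h)$ but without the $j$th constraint, and let $A(u)$ be the $(d-2)$-dimensional volume of $Q\cap\{x:x^\top v_j=u\}$. Then
\[a_i(h)=\{1-(v_i^\top v_j)^2\}^{-1/2}\int_{-\infty}^{h_j}A(u)\dd u.\]
The function $A$ is continuous at $h_j$ unless $Q$ has a $(d-2)$-dimensional face in $\{x:x^\top v_j=h_j\}$. Such a face would lie in $F_i(h)$, in $F_j(h)$ and in a third facet $F_k(h)$. This is impossible, because a $(d-2)$-dimensional face of a polytope lies in exactly two facets. Hence $\partial a_i/\partial h_j$ exists, and it equals $\{1-(v_i^\top v_j)^2\}^{-1/2}$ times the $(d-2)$-dimensional volume of $F_i(h)\cap F_j(h)$. This is non-negative and symmetric in $i,j$.

By homogeneity, $a_i$ also has derivative $(d-1)a_i(h)$ in the direction $h$. Thus the concave function $\log a_i$ has two-sided derivatives along a basis at each point of $\Uc$. It is therefore continuously differentiable on $\Uc$ \citep[Theorem 25.2 and Corollary 25.5.1]{rockafellar1970}. Inequality~\eqref{eqn:BM} says that $\log a_i$ lies below its tangent plane.

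\subsection{Proof of Lemma~\ref{lem:inverse}}
Suppose that $f$ is even and $|\bM f|\leq a$. We first show that $|af|_1\lesssim1$. Write $f=\omega h+g$ with $\omega\in\R$ and $a^\top g=0$. Since $(d-1)a^\top f=h^\top\bM f$, we have $|\omega|\leq1/(d-1)$, and hence $|\bM g|\leq2a$.

Let $V=\vol(P)$ and $Q=P(h+ug)$, and let $u\downarrow0$. Then $\int h_Q\dd S_P=a^\top h=d\cdot V$ for small $u$, and $\vol(Q)=V+\frac{u^2}2g^\top\bM g+o(u^2)$. The dilation factor in~\eqref{eqn:wulff} is thus
\[\lambda=1-\frac{u^2}{2d\cdot V}\,g^\top\bM g+o(u^2).\]
Since $P\cap\lambda Q=P(\min\{h,\lambda(h+ug)\})$ and $a^\top g=0$, we also have
\[\vol(P\triangle\lambda Q)=2\{V-\vol(P\cap\lambda Q)\}=u\,|ag|_1+o(u).\]
Comparing terms of order $u^2$ in~\eqref{eqn:wulff} gives $|ag|_1^2\lesssim|g^\top\bM g|\leq2|ag|_1$. Hence $|ag|_1\lesssim1$, and so $|af|_1\lesssim1$.

Next we bound $T:=\max_i|f_i|/h_i$. We may assume that $T\geq1$ and, after changing the sign of $f$ if necessary, that $f_{i_0}=-Th_{i_0}$ for some $i_0$. Let $h'=h+f/(2T)$ and $P'=P(h')\in\Kc(r/2,2R)$. By~\eqref{eqn:BM}, $a(h')\leq2a$. In the direction of any point of $F_{i_0}(h)$ we have $\rho_{P'}\leq\rho_P/2$. Since radial functions are Lipschitz, $\rho_{P'}\leq\frac34\rho_P$ on a spherical cap of radius $c$. If $\theta$ lies in this cap and $\rho_{P'}(\theta)\theta\in F_i(h')$, then
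\[h'_i=\rho_{P'}(\theta)\,\theta^\top v_i\leq\tfrac34\rho_P(\theta)\,\theta^\top v_i\leq\tfrac34h_i,\]
so $f_i\leq-Th_i/2$. The facets of $P'$ that arise in this way have total area at least $c$. Hence $T\lesssim|a(h')f|_1\leq2|af|_1\lesssim1$.

By scaling, this proves the first inequality of the lemma, and with it the invertibility of $\bM$. For the second inequality, let $f$ be any even vector and set $g=\bM^{-1}(a\sgn f)$. Then $\max_i|g_i|\lesssim1$, and $|af|_1=f^\top\bM g=g^\top\bM f\lesssim|\bM f|_1$.

\subsection{Proof of Lemma~\ref{lem:key}}
We first alter $f$ on a set of small area so that $\bM f$ becomes bounded by $La$. We then take a convex envelope.

Let $\mu_i=a_ih_i$ and $c_{ij}=h_ih_j\bM_{ij}\geq0$ for $i\neq j$. Define a positive definite matrix $\bT$ by
\[(\bT z)_i:=\mu_iz_i+\sum_{j\neq i}c_{ij}(z_i-z_j).\]
Since $\bM h=(d-1)a$, for every $z\in\R^N$ we have
\begin{equation}\label{eqn:MT}
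h\cdot\bM(hz)=d\cdot\mu z-\bT z.
\end{equation}
If $w\in\R^N$, and $e\in[-1,1]^N$ satisfies $e_i=\sgn w_i$ whenever $w_i\neq0$, then
\begin{equation}\label{eqn:kato}
e^\top\bT w=\sum_i\mu_ie_iw_i+\sum_{i<j}c_{ij}(e_i-e_j)(w_i-w_j)\geq|\mu w|_1.
\end{equation}

Now take $z_i=f_i/h_i$. By~\eqref{eqn:MT} and Lemma~\ref{lem:inverse}, $|\bT z|_1\lesssim1$. Let $\lambda=L/(d+1)$, and let $w$ minimize
\[\tfrac12(z-w)^\top\bT(z-w)+\lambda|\mu w|_1.\]
The minimizer is unique, and hence even. Writing $\tilde z=z-w$, the optimality condition is $\bT\tilde z=\lambda\mu s$, where $s\in[-1,1]^N$ and $s_i=\sgn w_i$ whenever $w_i\neq0$. Applying~\eqref{eqn:kato} with $e=\sgn s$ gives
\begin{equation}\label{eqn:support}
\lambda\sum_{i\,:\,w_i\neq0}\mu_i\leq|\bT\tilde z|_1=e^\top\bT z-e^\top\bT w\leq|\bT z|_1\lesssim1.
\end{equation}
Applying~\eqref{eqn:kato} to $\tilde z$ gives $|\mu\tilde z|_1\leq|\bT\tilde z|_1\lesssim1$. Evaluating $\bT\tilde z=\lambda\mu s$ at an index where $|\tilde z_i|$ is largest gives $|\tilde z|\leq\lambda$. By~\eqref{eqn:MT}, the even vector $g:=h\tilde z$ therefore satisfies
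\begin{equation}\label{eqn:g}
|g|\leq\tfrac12Lh,\qquad|\bM g|\leq La,\qquad|ag|_1+|\bM g|_1\lesssim1.
\end{equation}

Define $P_L:=P(h+g/L)$, which lies in $\Kc(r/2,2R)$, and let $a'=a(h+g/L)$. By~\eqref{eqn:BM}, \eqref{eqn:g} and the inequality $e^x\leq1+2x$ on $[0,1]$,
\begin{equation}\label{eqn:growth}
a(h+ug/L)\leq a+2|\bM g|/L\leq3a\qquad\text{for all }u\in[0,1].
\end{equation}
So the facets gain at most $C/L$ of area in total. To bound what they lose, integrate the gradient of the volume to get $\vol(P_L)\geq\vol(P)-3|ag|_1/L$. Minkowski's inequality then gives
\[h^\top a'=\int h_P\dd S_{P_L}\geq d\cdot\min\{\vol(P_L),\vol(P)\}\geq h^\top a-C/L.\]
Together with~\eqref{eqn:growth} and $r\leq h_i\leq R$, this shows that $|a'-a|_1\lesssim1/L$, which is the total variation bound for $P_L$.

If $w_i=0$ and $a'_i>0$, then $h_{P_L}(v_i)=h_i+g_i/L=h_i+f_i/L$, so $f^L(v_i)=f_i$. The remaining indices carry total area at most $C/L$, by~\eqref{eqn:support} and the bound on $|a'-a|_1$.

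Finally, let $Q=\frac12(P+P_L)$. The Brunn--Minkowski inequality gives $S_Q(\{v_i\})\geq\min\{a_i,a'_i\}$, and these minima sum to at least $|a|_1-C/L$. On the other hand, $Q\subseteq P(h+g/(2L))$. Surface area is monotone under inclusion of convex bodies, so~\eqref{eqn:growth} gives $S_Q(\Sp)\leq|a|_1+C/L$. Hence $S_Q$ is within $C/L$ of $S_P$ in total variation.

\subsection{Proof of Lemma~\ref{lem:test}}
Write $\phi=h_B-h_A$, so that $0\leq\phi(\xi)\leq R\norm\xi$ on $\R^d$. We will decompose $\phi$ into pieces associated with ellipsoids, bound each piece by the Fourier transform, and then count the ellipsoids.

\subsubsection{A family of ellipsoids}
Let $Q=\frac12(A+B)$ and $\Phi(\xi)=\log\int_Qe^{x^\top\xi}\dd x$. The log-concave density $e^{x^\top\xi-\Phi(\xi)}\mathbf 1_Q(x)$ has mean $x_\xi:=\nabla\Phi(\xi)\in Q$ and covariance $\nabla^2\Phi(\xi)$. Let $\Gamma_\xi$ be the positive definite square root of this covariance, and put $\norm z_\xi:=\norm{\Gamma_\xi z}$.

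There are $\alpha,\beta>0$, depending only on $d$, such that every upper semi-continuous log-concave density $q$ with mean zero and identity covariance satisfies
\begin{equation}\label{eqn:isotropic}
q(y)\leq e^{\beta-\alpha\norm y}\ \text{ on }\R^d,\qquad q(y)\geq e^{-\beta}\ \text{ on }\Ball(1/9);
\end{equation}
see \citet[Lemma 13]{fresen2013} and \citet[Theorem 5.14]{lovasz2007}. This has three consequences.
\begin{enumerate}
\item[(a)] If $\norm z_\xi\leq\alpha$, then $0\leq h_Q(\xi+z)-x_\xi^\top(\xi+z)\leq2\beta$.
\item[(b)] We have $\norm\xi_\xi\leq18\beta$, and the eigenvalues of $\Gamma_\xi$ lie between $c/(1+\norm\xi)$ and $R$.
\item[(c)] If $\norm z_\xi\leq\alpha/2$, then $c\norm\cdot_\xi\leq\norm\cdot_{\xi+z}\leq C\norm\cdot_\xi$.
\end{enumerate}
To see (a), compare the density at $x\in Q$ with its value at $x_\xi$. By~\eqref{eqn:isotropic}, $\xi^\top(x-x_\xi)\leq2\beta-\alpha\norm{\Gamma_\xi^{-1}(x-x_\xi)}$, and so $(\xi+z)^\top(x-x_\xi)\leq2\beta$.

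The first claim in (b) follows from (a) with $z=0$, because $Q\supseteq x_\xi+\Gamma_\xi\Ball(1/9)$. The upper eigenvalue bound holds because $Q\subseteq\Ball(R)$. For the lower one, if $\norm z_\xi=\alpha$ then (a) gives $2r\norm z\leq h_Q(\xi+z)+h_Q(\xi-z)\leq2R\norm\xi+4\beta$.

For (c), use the coordinates $y=\Gamma_\xi^{-1}(x-x_\xi)$. The density indexed by $\xi+z$ is then proportional to $q(y)e^{y^\top\Gamma_\xi z}$, with $q$ as in~\eqref{eqn:isotropic}. It is therefore at least $c$ on $\Ball(1/9)$ and at most $Ce^{-\alpha\norm y/2}$ everywhere. Its covariance thus has eigenvalues between $c$ and $C$.

Let $U(\xi,u)=\{\xi+z:\norm z_\xi<u\}$. By (b), we can fix a constant $\eta\in(0,\alpha/2]$ such that $U(\xi,\eta)\subseteq\xi+\Ball(\norm\xi/2)$ whenever $\norm\xi\geq1$. We now use the standard partition of unity for a slowly varying metric \citep[Section 1.4]{hormander1983}. For a sufficiently small constant $\eta'$, choose a maximal family of points $\xi_j$ such that the sets $U(\xi_j,\eta')$ are disjoint. Write
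\[\Gamma_j=\Gamma_{\xi_j},\qquad U_j=U(\xi_j,\eta),\qquad U_j^*=U(\xi_j,2\eta).\]
By (c) and maximality, the sets $U(\xi_j,\eta/2)$ cover $\R^d$. By (c) and a comparison of volumes, each $U_j$ meets at most $C$ of the others.

Call a function \emph{$j$-regular} if, as a function of $\Gamma_j\xi$, its derivatives of each order $k\geq0$ are bounded by a constant depending only on $k,d,r,R$. When $U_j$ meets $U_{j'}$, (c) shows that $j$-regularity and $j'$-regularity are equivalent. Rescale a fixed bump function to each $U_j$, so that it equals one on $U(\xi_j,\eta/2)$, and divide by the sum of all these bumps. This gives $j$-regular functions $\chi_j\geq0$, compactly supported in $U_j$, with $\sum_j\chi_j=1$.

\subsubsection{Decomposing $\phi$}
Write $x_{\xi_j}=\frac12(x_j^A+x_j^B)$ with $x_j^A\in A$ and $x_j^B\in B$, and let $\ell_j(\xi)=(x_j^B-x_j^A)^\top\xi$. The functions $h_A(\xi)-\xi^\top x_j^A$ and $h_B(\xi)-\xi^\top x_j^B$ are non-negative, and by (a) their sum is at most $4\beta$ on $U_j^*$. Hence $|\phi-\ell_j|\leq4\beta$ on $U_j^*$.

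Call $j$ \emph{active} if $\phi>4\beta+R$ throughout $U_j$. In that case $U_j$ does not meet $\Ball(1)$. If $j$ is not active, then the affine function $\ell_j+4\beta$ is non-negative on $U_j^*$ and is at most $C$ at some point of $U_j$. It is then at most $2C$ at $\xi_j$ and at most $4C$ on $U_j^*$, so $\phi\lesssim1$ on $U_j^*$. For such $j$ we redefine $\ell_j=0$. We now have
\begin{equation}\label{eqn:linearapprox}
|\phi-\ell_j|\lesssim1\quad\text{on }U_j^*,\quad\text{for every }j.
\end{equation}

The function $H=\sum_j\chi_j\ell_j$ vanishes on $\Ball(1)$ and satisfies $|H-\phi|\lesssim1$. Thus $H(\lambda v)/\lambda\to\phi(v)$ as $\lambda\to\infty$. Setting $W(\xi)=\xi^\top\nabla H(\xi)-H(\xi)$ and integrating the derivative of $H(\lambda v)/\lambda$, we get
\begin{equation}\label{eqn:radial}
\phi(v)=\int_0^\infty W(\lambda v)\frac{\mathsf d\lambda}{\lambda^2}.
\end{equation}
Since each $\ell_j$ is linear and $\sum_j\nabla\chi_j=0$,
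\[W(\xi)=\sum_{j,j'}\chi_{j'}(\xi)\,\big(\xi^\top\nabla\chi_j(\xi)\big)\,\big(\ell_j(\xi)-\ell_{j'}(\xi)\big).\]
Each term is supported in $U_j\cap U_{j'}$, and we claim that it is $j$-regular. For the factor $\xi^\top\nabla\chi_j$, this holds because $\norm{\Gamma_j\xi}\lesssim1$ on $U_j$, by (b). If $U_j$ meets $U_{j'}$, then $U_j^*\cap U_{j'}^*$ contains a $\norm\cdot_{\xi_j}$-ball of radius $c$. By~\eqref{eqn:linearapprox}, the linear function $\ell_j-\ell_{j'}$ is bounded by $C$ on this ball, so its gradient with respect to $\Gamma_j\xi$ is bounded by $C$ as well. This proves the claim.

A non-zero term has at least one active index, and we assign the term to such an index. This gives $W=\sum_{j\text{ active}}W_j$, where $W_j$ is $j$-regular and supported in $U_j$. The sum of the $W_j$ with $\norm{\xi_j}>1/t$ is bounded by $C$, and it vanishes at $\xi$ unless $\norm\xi\geq1/(2t)$ and $\phi(\xi)>0$. By~\eqref{eqn:radial},
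\begin{equation}\label{eqn:split}
\Big|\int\phi\dd\nu\Big|\leq Ct\,|\nu|\{\phi>0\}+\sum_{j\text{ active},\ \norm{\xi_j}\leq1/t}|I_j|,\qquad I_j:=\int_{\Sp}\int_0^\infty W_j(\lambda v)\frac{\mathsf d\lambda}{\lambda^2}\dd\nu(v).
\end{equation}

\subsubsection{Bounding one piece}
The function $z\mapsto e^{\norm z^2/2}W_j(\Gamma_j^{-1}z)$ is supported in $\Ball(C)$ and has bounded derivatives of each order. By Fourier inversion it equals $\int g_j(y)e^{\mathrm iy^\top z}\dd y$, where $|g_j(y)|\lesssim(1+\norm y)^{-2d-2}$. Thus
\[W_j(\xi)=\int g_j(y)\,\E\big[e^{\mathrm i\xi^\top\Gamma_j(y+Z)}\big]\dd y.\]
Since $W_j(0)=0$, we have $\int g_j=0$. The even part of $W_j$ is therefore
\[\int g_j(y)\,\E\big[\cos\big(\xi^\top\Gamma_j(y+Z)\big)-1\big]\dd y.\]
Now use the evenness of $\nu$ and the identity $\int_0^\infty(1-\cos\lambda u)\lambda^{-2}\dd\lambda=\pi|u|/2$, which also justifies Fubini's theorem. We obtain $I_j=-\pi\int g_j(y)\,\E[b_\nu(\Gamma_j(y+Z))]\dd y$, and so
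\begin{equation}\label{eqn:piece}
|I_j|\lesssim[b_\nu]_p\,\norm{\Gamma_j}\cond(\Gamma_j)^{(d-1)/p}.
\end{equation}

\subsubsection{Counting the ellipsoids}
Fix $\lambda\in\{1,2,4,\dots\}$, and let $J$ be the set of active $j$ with $\lambda\leq\norm{\xi_j}<2\lambda$. If $j\in J$ and $\xi\in U_j$, then $\lambda/2\leq\norm\xi\leq3\lambda$, and (a) gives
\[x_\xi^\top\xi\geq h_Q(\xi)-2\beta=h_A(\xi)+\tfrac12\phi(\xi)-2\beta>h_A(\xi).\]
Hence $x_\xi\in B\setminus A$, so its direction $\theta=x_\xi/\norm{x_\xi}$ lies in $\{\rho_A\neq\rho_B\}$. The first inequality also shows that
\[1\geq\frac{\norm{x_\xi}}{\rho_Q(\theta)}\geq\frac{x_\xi^\top\xi}{h_Q(\xi)}\geq1-\frac{4\beta}{r\lambda}.\]
In polar coordinates, we see that $\nabla\Phi(\bigcup_{j\in J}U_j)$ has volume at most $Cm/\lambda$.

The map $\nabla\Phi$ is injective, the $U_j$ have bounded overlap, and $\vol(U_j)$ is a constant times $1/\det\Gamma_j$. By (c), on $U_j$ we have $\det\nabla^2\Phi\geq c(\det\Gamma_j)^2$ and $\operatorname{tr}\nabla^2\Phi\geq c\norm{\Gamma_j}^2$. A change of variables, and the divergence theorem with $\norm{\nabla\Phi}\leq R$, now give respectively
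\[\sum_{j\in J}\det\Gamma_j\lesssim\frac m\lambda,\qquad\sum_{j\in J}\frac{\norm{\Gamma_j}^2}{\det\Gamma_j}\lesssim\int_{\Ball(3\lambda)}\operatorname{tr}\nabla^2\Phi\lesssim\lambda^{d-1}.\]
Put $X=m\lambda^{d-2}$. By (b), $\det\Gamma_j\geq c\norm{\Gamma_j}\lambda^{1-d}$, so the first bound gives $\sum_{j\in J}\norm{\Gamma_j}\lesssim X$. The two bounds and the Cauchy--Schwarz inequality give $\sum_{j\in J}\norm{\Gamma_j}\lesssim X^{1/2}$. Also, $\cond(\Gamma_j)\lesssim\lambda\norm{\Gamma_j}\lesssim\lambda\min\{1,X\}$. For either value of $\gamma$, it follows that
\[\sum_{j\in J}\norm{\Gamma_j}\cond(\Gamma_j)^{(d-1)/p}\lesssim\lambda^{(d-1)/p}X^{1+\gamma}=m\lambda^{\kappa-1}(m\lambda^{d-2})^\gamma.\]
The total power of $\lambda$ here is at least $(d-2)/2\geq1/2$. The sum over dyadic $\lambda\leq1/t$ is thus at most $Cmt^{1-\kappa}(mt^{2-d})^\gamma$. Combining this with~\eqref{eqn:split} and~\eqref{eqn:piece} proves the lemma.

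\subsection{Proofs of lower bounds (Theorems~\ref{thm:lower} and~\ref{thm:statlower})}
In this subsection all constants depend only on $d$. Write points of $\R^d$ as $x=(x_1,\bar x,x_d)$ with $\bar x\in\R^{d-2}$. Define $K\in\Kc(1,4)$ by
\[h_K(x)=\max\Big\{\norm x,\ 3|x_d|+\big(x_1^2+\delta^2\norm{\bar x}^2+\delta^2x_d^2\big)^{1/2}\Big\}.\]
This is the convex hull of the unit ball and two thin ellipsoids.

For $z=(z_1,\bar z)$ in the open unit ball $\Omega$ of $\R^{d-1}$, let $x(z)=(\delta z_1,\bar z,1)$. For a convex body $Q$, define the convex function $u_Q(z)=\{h_Q(x(z))-3\}/\delta$ on $\Omega$. Let $\mu_Q$ be its Monge--Amp\`ere measure, so that $\mu_Q(E)$ is the Lebesgue measure of the subgradient image $\partial u_Q(E)$. The set $\partial u_Q(z)$ is the image of the face of $Q$ with outer normal $x(z)$ under the map $y\mapsto(y_1,\bar y/\delta)$. This map multiplies boundary area with unit normal $v$ by $\delta^{2-d}v_d$. Hence, for any positively $1$-homogeneous Borel function $F$ that is bounded on $\Sp$,
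\begin{equation}\label{eqn:chart}
\int_{\{x(z)/\norm{x(z)}\,:\,z\in\Omega\}}F\dd S_Q=\delta^{d-2}\int_\Omega F(x(z))\dd\mu_Q(z).
\end{equation}
For our body $K$ we have $u_K(z)=(1+\norm z^2)^{1/2}$, and $\mu_K$ has density $g_0(z)=(1+\norm z^2)^{-(d+1)/2}$.

Fix non-zero smooth functions $\chi_1$ on $\R$ and $\chi_2$ on $\R^{d-2}$, each supported in the ball of radius $1/4$ about the origin. Scale them so that $g(z):=\chi_1^{(d+1)}(z_1)\chi_2(\bar z)$ satisfies $|g|\leq g_0/2$. Define an even signed measure $\nu$ by
\[\int F\dd\nu=\delta^{d-2}\int_\Omega\{F(x(z))+F(-x(z))\}\,g(z)\dd z\]
for all $F$ as above. By~\eqref{eqn:chart}, $|\nu|\leq S_K/2$. Minkowski's theorem provides a symmetric body $K'$ with $S_{K'}=S_K+\nu$. Since $\frac12b_K\leq b_{K'}\leq\frac32b_K$, \eqref{eqn:radii} shows that $K$ and $K'$ lie in a class $\Kc(r_d,R_d)$.

\subsubsection{Completing the proof of Theorem~\ref{thm:lower}}
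By~\eqref{eqn:chart}, $\mu_{K'}$ has density $g_0+g$. Neither $u_K$ nor $g$ depends on $\delta$, and $g\neq0$. Monge--Amp\`ere measures converge vaguely when convex functions converge uniformly. There is therefore $c>0$ such that every convex function on $\Omega$ with Monge--Amp\`ere density $g_0+g$ is at uniform distance at least $c$ from $u_K$. Since $\norm{x(z)}\leq\sqrt2$, we conclude that $\dH(K,K')\geq c\delta/\sqrt2$.

It remains to bound $b_\nu=b_{K'}-b_K$. For $\theta\in\Sp$,
\[b_\nu(\theta)=\delta^{d-2}\int\chi_1^{(d+1)}(z_1)\,G(\delta\theta_1z_1)\dd z_1,\qquad G(u):=\int|u+\bar\theta^\top\bar z+\theta_d|\,\chi_2(\bar z)\dd\bar z.\]
Since $G$ is $C$-Lipschitz and $\int\chi_1^{(d+1)}=0$, we have $\norm{b_\nu}_\infty\lesssim\delta^{d-1}$.

Now let $w=\norm{(\bar\theta,\theta_d)}$, which is comparable to the distance from $\theta$ to the nearer of $\pm(1,0,\dots,0)$, and suppose that $w\geq\delta$. If $\norm{\bar\theta}<w/2$, then $|\theta_d|>w/2$. The expression inside the absolute value then has constant sign for $|u|\leq\delta/4$ and $\norm{\bar z}\leq1/4$, so $G$ is affine on that interval. If $\norm{\bar\theta}\geq w/2$, then
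\[G''(u)=\frac2{\norm{\bar\theta}}\,\tilde\chi\Big(-\frac{u+\theta_d}{\norm{\bar\theta}}\Big),\]
where $\tilde\chi$ is the marginal of $\chi_2$ in the direction of $\bar\theta$. In both cases, $|G^{(d+1)}(u)|\lesssim w^{-d}$ for $|u|\leq\delta/4$. Integrating by parts $d+1$ times, and using the uniform bound when $w<\delta$, we obtain
\[|b_\nu(\theta)|\lesssim\delta^{d-1}\min\{1,(\delta/w)^d\}\qquad\text{for all }\theta\in\Sp.\]
Integration over the sphere gives $\norm{b_\nu}_1\lesssim\delta^{2(d-1)}$. Hence $\norm{b_\nu}_p\leq\norm{b_\nu}_1^{1/p}\norm{b_\nu}_\infty^{1-1/p}\lesssim\delta^{\kappa_p}$, as required.

\subsubsection{Completing the proof of Theorem~\ref{thm:statlower}}
Take $K,K'$ from Theorem~\ref{thm:lower}. In model~\eqref{eqn:model}, the Kullback--Leibler divergence between the two laws of the data is
\[\tfrac n2\norm{b_K-b_{K'}}_2^2\leq\tfrac12C_d^2\,n\,\delta^{3(d-1)}.\]
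This is at most $1/2$ when $\delta=c\,n^{-1/\{3(d-1)\}}$ for a small constant $c$. By Pinsker's inequality, the total variation distance between the two laws is then at most $1/2$. Every estimator satisfies $\dH(\widehat K_n,K)+\dH(\widehat K_n,K')\geq c_d\delta$, so its risks at $K$ and $K'$ sum to at least $c_d\delta/2$. This proves the theorem.

\end{document}
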